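# The K-theoretic blowup equations from the Cauchy–Binet formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short elementary proof of the Nakajima–Yoshioka blowup equations for the K-theoretic Nekrasov partition function, in every rank $r$ and in the full range $0\le k<r$, $0\le d\le r$. After the standard fixed point formula, the proof uses only the Cauchy–Binet formula, the residue theorem in one variable, and a bijection of Young diagrams.

## 1. Introduction

Fix $r\ge1$. Let $M(r,n)$ be the moduli space of rank $r$ torsion-free sheaves on $\mathbb P^2$ with $c_2=n$, framed along the line at infinity $\ell_\infty$. Let $C$ be the exceptional curve of the blowup of $\mathbb P^2$ at the origin. Let $\widehat M(r,k,N)$ be the moduli space of rank $r$ framed torsion-free sheaves on the blowup with $c_1=k[C]$ and with discriminant $\Delta=c_2-\frac{r-1}{2r}c_1^2$ equal to $N$.

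The torus $(\mathbb C^*)^2\times(\mathbb C^*)^r$, with characters $t_1,t_2,e_1,\dots,e_r$, acts on both spaces. The universal sheaf $\mathcal E$ defines the equivariant class $\mu(C)=\Delta(\mathcal E)/[C]$ on $\widehat M(r,k,N)$. It is the first Chern class of a line bundle twisted by a fractional character, so we allow fractional powers of characters. Writing $\chi$ for the equivariant Euler characteristic, put

$$
Z=\sum_n Q^n\,\chi\big(M(r,n),\mathcal O\big),\qquad
\widehat Z_{k,d}=\sum_N Q^N\,\chi\big(\widehat M(r,k,N),\mathcal O(d\mu(C))\big).
$$

These are the series $Z^{\rm inst}$ and $\widehat Z^{\rm inst}_{k,d}$ of [NY2], with $Q=\mathfrak q\boldsymbol\beta^{2r}(t_1t_2)^{-r/2}$.

**Theorem** (Nakajima–Yoshioka [NY2, Theorem 2.4]). *For $0\le k<r$ and $0\le d\le r$,*

$$
\widehat Z_{k,d}=c_{k,d}\,Q^{\frac{k(r-k)}{2r}}\,Z,\qquad
c_{k,d}=\begin{cases}
1&\text{if }k=0\text{ or }d=0,\\
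0&\text{if }0<k<r\text{ and }0<d<r,\\
(-1)^{k(r-k)}(t_1t_2)^{k(r-k)/2}&\text{if }d=r.
\end{cases}
$$

### Previous proofs

The proof in [NY2] uses the normality of the Uhlenbeck space, the Grauert–Riemenschneider and Kawamata–Viehweg vanishing theorems, and Grothendieck duality. Its longest step shows that $-\mu(C)$ is relatively nef and big. That step embeds the framed moduli spaces in moduli spaces of stable sheaves, by way of parabolic sheaves, and applies a theorem of J. Li.

Nakajima and Yoshioka later found a second route to blowup equations [P1, P2, P3], which also handles Chern–Simons terms and other insertions. It uses moduli spaces of perverse coherent sheaves, their quiver description, Mochizuki's master spaces and a recursive wall-crossing algorithm. Recent applications such as [Zh] rely on these two routes.

Bershtein, Feigin and Litvinov [BFL] treat the cohomological equations in rank two through vertex algebras and the AGT relation. Filoche, Hohenegger and Kimura [FHK] give a physical derivation of the blowup formula from quiver contour integrals, by classifying the Jeffrey–Kirwan poles in the different stability chambers.

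### What is new

The contribution of this paper is the proof. For each $m\ge0$ we define a series $G_m$, a sum over nested pairs $\nu\subset\lambda$ of $r$-tuples of Young diagrams that differ by $m$ corner boxes. We then show three things.

1. For $m<r$, summing over $\lambda$ first gives $G_m=c_{m,d}Q^{m(r-m)/2r}Z$.
2. Summing over $\nu$ first gives $G_m=G_{m+r}$. This holds one diagram at a time, because two Toeplitz matrices are equal.
3. For large $m\equiv-k\pmod r$, any given coefficient of $G_m$ is, term by term, the fixed point sum for that coefficient of $\widehat Z_{k,d}$.

No positivity, auxiliary moduli space, stability condition or multidimensional residue is needed. The only geometry is the fixed point formula in Section 2, which is needed in any case to read the theorem as a functional equation. We use no lemma of [NY2] and no result of the other works just mentioned.

Several ideas come from earlier work. The nested pairs index the torus-fixed perverse coherent sheaves of [P2, §5]. They are the super-partitions of [FHK], and both papers relate them to pairs of Young diagrams. The two orders of summation imitate the two Grassmannian descriptions in [P2], which are iterated for derived categories and cohomology groups in [Ko] and [JLZ]. Lemma 1(a) is an exchange identity of a known type (compare [KSV]), and writing such sums as determinants goes back to Heine and Andréief.

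## 2. The fixed point sums

The coordinate functions on $\mathbb C^2$ have characters $x=t_1^{-1}$ and $y=t_2^{-1}$. For an integer combination $X=\sum n_w w$ of Laurent monomials in $x,y,e_1,\dots,e_r$, put

$$
X^*=\sum n_w w^{-1},\qquad \det X=\prod w^{n_w},\qquad
\langle X\rangle=\prod(1-w^{-1})^{-n_w}.
$$

The last expression is defined when $X$ has no constant term, and $\langle X+X'\rangle=\langle X\rangle\langle X'\rangle$. We identify a finite set of monomials with its sum.

The box $(i,j)$ of a Young diagram $Y$ lies in column $i\ge0$ and row $j\ge0$, and we write $Y(x,y)=\sum_{(i,j)\in Y}x^iy^j$. An *$r$-diagram* is an $r$-tuple $\lambda$ of Young diagrams, identified with $\sum_\alpha e_\alpha\lambda_\alpha(x,y)$. Its number of boxes is $|\lambda|$. Set

$$
W=\sum_\alpha e_\alpha,\qquad \omega=\det W,
$$

$$
P=(1-x)(1-y),\qquad P_1=(1-x)(1-y/x),\qquad P_2=(1-x/y)(1-y).
$$

We use the following standard facts from [NY1, §§2–3] and [NYL, §3].

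* Both moduli spaces are smooth. The tangent space at $E$ is $\operatorname{Ext}^1(E,E(-\ell_\infty))$, and the other Ext groups vanish.
* The fixed points of $M(r,n)$ are the sums of monomial ideals $\bigoplus I_{\lambda_\alpha}e_\alpha$ with $|\lambda|=n$.
* The curve $C$ has two fixed points $o_1,o_2$, with local coordinates $(x,y/x)$ and $(x/y,y)$. The fixed points of $\widehat M(r,k,N)$ are the sheaves $E=\bigoplus I_\alpha(k_\alpha C)e_\alpha$, where $I_\alpha$ is the monomial ideal given by Young diagrams $Y^1_\alpha$ at $o_1$ and $Y^2_\alpha$ at $o_2$. The constraints are $\sum k_\alpha=k$ and
$$
N=\kappa+|Y^1|+|Y^2|,\qquad\text{where}\quad \kappa=\tfrac12\sum_\alpha\bar k_\alpha^2,\quad \bar k_\alpha=k_\alpha-k/r. \tag{1}
$$
* Both spaces map properly and equivariantly to an affine Uhlenbeck space with a single fixed point, and $\chi$ is the character of the direct image. By the localization theorem [Th], $\chi(\mathcal L)=\sum_E\mathcal L|_E\,\langle T_E\rangle$ for an equivariant line bundle $\mathcal L$. Here $E$ runs over the fixed points and $T_E$ is the tangent character. It has no constant term because the fixed points are isolated.

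We now compute the terms of these sums. The trivial sheaf $E_0=W\otimes\mathcal O$ has $\chi(E_0,E_0(-\ell_\infty))=0$, so

$$T_E=\chi(E_0,E_0(-\ell_\infty))-\chi(E,E(-\ell_\infty)).$$

Apply localization on the surface. The contributions from $\ell_\infty$ cancel, since $E=E_0$ near that line. On $\mathbb P^2$ we get

$$
T_\lambda=\frac{W^*W-F_\lambda^*F_\lambda}{P},\qquad F_\lambda=W-P\lambda, \tag{2}
$$

where $F_\lambda$ is the K-theoretic fibre of $E$ at the origin. On the blowup we get

$$
T_E=\frac{W^*W-F_1^*F_1}{P_1}+\frac{W^*W-F_2^*F_2}{P_2}, \tag{3}
$$

where the fibres at $o_1$ and $o_2$ are

$$
F_1=\sum_\alpha e_\alpha x^{-k_\alpha}\big(1-P_1Y^1_\alpha(x,y/x)\big),\qquad
F_2=\sum_\alpha e_\alpha y^{-k_\alpha}\big(1-P_2Y^2_\alpha(x/y,y)\big).
$$

Write $t_i=e^{\varepsilon_i}$ and $e_\alpha=e^{a_\alpha}$, and let $\bar a_\alpha=a_\alpha-\frac1r\sum_\beta a_\beta$. Since $\Delta=-\operatorname{ch}_2+c_1^2/2r$, the formula for $F_1$ gives

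$$\Delta|_{o_1}=|Y^1|\varepsilon_1(\varepsilon_2-\varepsilon_1)-\tfrac12\sum_\alpha(\bar a_\alpha+\bar k_\alpha\varepsilon_1)^2,$$

and symmetrically at $o_2$. Localization on $C$ gives $\mu(C)|_E=(\Delta|_{o_1}-\Delta|_{o_2})/(\varepsilon_2-\varepsilon_1)$. So the fibre of $\mathcal O(\mu(C))$ at $E$ is

$$
L_E=t_1^{|Y^1|}\,t_2^{|Y^2|}\,(t_1t_2)^{\kappa}\prod_\alpha e_\alpha^{\bar k_\alpha}. \tag{4}
$$

Thus

$$
Z=\sum_\lambda Q^{|\lambda|}\langle T_\lambda\rangle,\qquad
\widehat Z_{k,d}=\sum_E Q^{N}L_E^d\,\langle T_E\rangle. \tag{5}
$$

The rest of the proof is algebra. We fix $d$ with $0\le d\le r$.

## 3. Two sums over subsets

Let $A$ and $B$ be disjoint finite sets of monomials with $|A|=|B|+r$ and $\det A/\det B=\omega$. For $m\ge0$ define

$$
U_m(A,B)=\sum_{S\subset A,\ |S|=m}(\det S)^{-d}\,\big\langle (A-B-S)^*S\big\rangle,
$$

$$
D_m(A,B)=\sum_{S\subset B,\ |S|=m}(\det S)^{-d}\,\big\langle S^*(B-A-S)\big\rangle.
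$$

The characters in brackets have no constant term, since $A$ and $B$ are disjoint.

**Lemma 1.**

*(a) For every $m\ge0$ we have $D_m=\omega^dU_{m+r}$.*

*(b) Let $0\le m<r$. Then $U_m=1$ if $m=0$ or $d=0$; $U_m=0$ if $m>0$ and $0<d<r$; and $U_m=(-1)^{m(r-m)}\omega^{-m}$ if $d=r$.*

*Proof.* For any function $\rho$ on a finite set $X$ of monomials, the Cauchy–Binet and Vandermonde formulas give

$$
\det\Big[\sum_{s\in X}s^{i-j}\rho(s)\Big]_{i,j=1}^n
=\sum_{J\subset X,\ |J|=n}\ \prod_{s\in J}\rho(s)\prod_{\substack{s,s'\in J\\ s\ne s'}}(1-s/s'). \tag{6}
$$

(a) Put $n=|B|-m=|A|-m-r$. If $n<0$, both sums are empty. Otherwise consider

$$
g(z)=\frac{z^d}{\prod_{a\in A}(1-z/a)\prod_{b\in B}(1-b/z)}.
$$

For $1\le i,j\le n$, the function $z^{i-j}g(z)$ vanishes at $0$ and at $\infty$, because $-|B|<i-j+d<|A|$. By the residue theorem,

$$
-\sum_{a\in A}a^{i-j}\operatorname*{Res}_{z=a}g(z)\frac{dz}z
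=\sum_{b\in B}b^{i-j}\operatorname*{Res}_{z=b}g(z)\frac{dz}z .
$$

Both $-\operatorname{Res}_{a}g\,dz/z$ and $\operatorname{Res}_{b}g\,dz/z$ are obtained by deleting the vanishing factor from the denominator of $g$ and evaluating. Taking determinants and using (6), we find that

$$
\sum_{|J|=n}(\det J)^d\,\langle J^*A+B^*J-J^*J\rangle
$$

has the same value whether $J$ runs over subsets of $A$ or over subsets of $B$. Multiply by $\langle-B^*A\rangle$, so that the bracket becomes $\langle(J-B)^*(A-J)\rangle$. Substituting $J=A-S$ in the first sum and $J=B-S$ in the second gives $(\det A)^dU_{m+r}=(\det B)^dD_m$.

(b) The case $m=0$ is trivial, so let $0<m<r$. Put

$$
f(z)=\frac{\prod_{b\in B}(1-b/z)}{\prod_{a\in A}(1-a/z)},\qquad
\gamma_n=\sum_{a\in A}\operatorname*{Res}_{z=a}z^nf(z)\frac{dz}z .
$$

Formula (6), with $\rho(a)=a^{-d}\operatorname{Res}_af\,dz/z$, says that $U_m=\det[\gamma_{i-j-d}]_{i,j=1}^m$. We have $f(\infty)=1$, and $f(z)=(-z)^r/\omega+O(z^{r+1})$ at $0$. The residue theorem therefore gives

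$$
\gamma_0=1,\qquad \gamma_n=0\quad(-r<n<0),\qquad \gamma_{-r}=(-1)^{r-1}/\omega .
$$

For $d=0$ or $d=r$ the matrix is triangular with diagonal entries $\gamma_{-d}$. This gives the stated values, as $m(r-1)\equiv m(r-m)\pmod 2$. For $0<d<r$ the row $i=\min(d,m)$ is zero, because in that row $-\max(d,m)\le i-j-d<0$. ∎

## 4. Summing over nested pairs in two ways

For an $r$-diagram $\lambda$, let $A_\lambda$ be the set of its addable boxes. Let $B_\lambda$ be the set of its removable boxes, each multiplied by $xy$. These sets satisfy the hypotheses of Section 3, and

$$
F_\lambda=A_\lambda-B_\lambda. \tag{7}
$$

Indeed, a single Young diagram $Y$ with row lengths $u_0\ge u_1\ge\cdots$ satisfies

$$
1-P\,Y(x,y)=x^{u_0}+\sum_{j\ge1:\ u_j<u_{j-1}}\big(x^{u_j}y^j-x^{u_{j-1}}y^j\big).
$$

The positive terms are the addable boxes, and the negative terms are $xy$ times the removable boxes. All these monomials are distinct, there is one more positive term than negative, and the determinant telescopes to $1$. Now multiply by $e_\alpha$ and sum over the components.

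An *$m$-pair* is a pair of $r$-diagrams $\nu\subset\lambda$ such that $S=\lambda-\nu$ consists of $m$ boxes, no two of them in the same row or column of one component. Given $\nu$, the set $S$ can be any $m$-element subset of $A_\nu$. Given $\lambda$, the set $S'=xyS$ can be any $m$-element subset of $B_\lambda$.

Since $F_\nu-F_\lambda=PS$ and $P^*=P/xy$, formula (2) gives

$$
T_\lambda-T_\nu=\frac{F_\nu^*(F_\nu-F_\lambda)+(F_\nu-F_\lambda)^*F_\lambda}{P}=F_\nu^*S+S'^*F_\lambda .
$$

As $S'^*S'=S^*S$, we may define a character $T_{\nu,\lambda}$ by either of two equal expressions:

$$
T_{\nu,\lambda}=T_\nu+(F_\nu-S)^*S=T_\lambda-S'^*(F_\lambda+S'). \tag{8}
$$

By (7), it has no constant term. Put $h_m=m(m-r)/2r$, so that $h_{m+r}=h_m+m$. Define

$$
L_{\nu,\lambda}=\frac{\omega^{m/r}(xy)^{h_m}}{\det S},\qquad
G_m=\sum_{m\text{-pairs}}Q^{|\nu|-h_m}\,L_{\nu,\lambda}^d\,\langle T_{\nu,\lambda}\rangle .
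$$

Only finitely many pairs contribute to each power of $Q$.

**Proposition 2.** *For $0\le m<r$ we have $G_m=c_{m,d}\,Q^{m(r-m)/2r}Z$. For all $m\ge0$ we have $G_m=G_{m+r}$.*

*Proof.* Group the pairs according to $\nu$. By (7) and the first expression in (8),

$$
G_m=\omega^{dm/r}(xy)^{dh_m}\sum_\nu Q^{|\nu|-h_m}\langle T_\nu\rangle\,U_m(A_\nu,B_\nu). \tag{9}
$$

Lemma 1(b) now gives the first assertion.

Next group the pairs according to $\lambda$. We have $|\nu|=|\lambda|-m$ and $\det S=(xy)^{-m}\det S'$. By (7) and the second expression in (8),

$$
G_m=\omega^{dm/r}(xy)^{dh_{m+r}}\sum_\lambda Q^{|\lambda|-h_{m+r}}\langle T_\lambda\rangle\,D_m(A_\lambda,B_\lambda).
$$

By Lemma 1(a), this is the right side of (9) with $m+r$ in place of $m$. ∎

## 5. The series $G_m$ for large $m$

Let $\delta_m=\sum_{i,j\ge0,\ i+j<m}x^iy^j$ be the staircase diagram, with $\delta_{-1}=\delta_0=0$. Then

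$$
\frac{x^m}{P_1}+\frac{y^m}{P_2}=\frac1P-\delta_m\qquad(m\ge-1). \tag{10}
$$

This is immediate for $m=-1$. When $m$ increases by one, both sides decrease by $(x^{m+1}-y^{m+1})/(x-y)$.

The next lemma concerns a single component. The *excess* of an $m$-pair of single Young diagrams is $|\lambda|-|\delta_m|=|\nu|-\binom m2$. A pair of small excess turns out to be a staircase with a Young diagram attached at each end.

**Lemma 3.** *The excess is nonnegative. For $0\le n\le m$, the formulas*

$$
\begin{aligned}
\lambda&=\delta_m+x^m\,Y^1(x,y/x)+y^m\,Y^2(x/y,y),\\
\nu&=\delta_{m-1}+x^{m-1}Y^1(x,y/x)+y^{m-1}Y^2(x/y,y)
\end{aligned} \tag{11}
$$

*give a bijection from pairs of Young diagrams with $|Y^1|+|Y^2|=n$ to $m$-pairs of excess $n$.*

*Proof.* Take an $m$-pair and a box $(p,q)\notin\lambda$. Then $\lambda$ is the union of its first $p$ columns and its first $q$ rows. Each of these $p+q$ lines contains at most one box of $S$, so $p+q\ge m$. Hence $\lambda\supset\delta_m$, and the excess is nonnegative.

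Suppose the excess is at most $m$. There are $m+1$ boxes with $p+q=m$, so we can choose one outside $\lambda$. Equality in the count above means that each of the $m$ lines ends in a box of $S$, and that no box of $S$ lies on two of them. So the first $q$ rows have strictly decreasing lengths greater than $p$, and the first $p$ columns have strictly decreasing lengths greater than $q$. Equivalently,

$$
\begin{aligned}
&\text{row } j<q\text{ has length } m-j+u_j, && u_0\ge\dots\ge u_{q-1}\ge0,\\
&\text{column } i<p\text{ has length } m-i+v_i, && v_0\ge\dots\ge v_{p-1}\ge0.
\end{aligned} \tag{12}
$$

Let $Y^1$ have row lengths $u_j$, and let $Y^2$ have column lengths $v_i$. Listing the boxes outside $\delta_m$ gives the first formula in (11). In $\nu$ each of the lines in (12) is one box shorter, which gives the second.

Conversely, suppose $|Y^1|+|Y^2|\le m$. Choose $p+q=m$ such that $Y^1$ has at most $q$ rows and $Y^2$ has at most $p$ columns. Extend the rows and columns of the $p\times q$ rectangle to the lengths (12). The result is a Young diagram in which the last boxes of these $m$ lines are distinct and removable. This gives an $m$-pair satisfying (11).

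Finally, (11) is a linear system for $Y^1(x,y/x)$ and $Y^2(x/y,y)$ with nonzero determinant. So the $m$-pair determines $Y^1$ and $Y^2$. ∎

**Proposition 4.** *Fix $k$ and $N$, and let $m=r\ell-k$. For all sufficiently large integers $\ell$, the coefficients of $Q^N$ in $G_m$ and in $\widehat Z_{k,d}$ are equal.*

*Proof.* We match the index sets, then the factors $L$, then the characters $T$.

*The index sets.* Component $\alpha$ of an $m$-pair is an $m_\alpha$-pair of some excess $n_\alpha\ge0$, where $\sum m_\alpha=m$. Put $k_\alpha=\ell-m_\alpha$. Then $\sum k_\alpha=k$ and $\bar k_\alpha=m/r-m_\alpha$. Hence

$$
\sum_\alpha\binom{m_\alpha}2=h_m+\kappa,\qquad |\nu|-h_m=\kappa+\sum_\alpha n_\alpha. \tag{13}
$$

The conditions $\sum k_\alpha=k$, $n_\alpha\ge0$ and $\kappa+\sum n_\alpha=N$ have finitely many integer solutions, and they do not involve $\ell$. Take $\ell$ so large that $n_\alpha\le\ell-k_\alpha$ for all $\alpha$ in every solution. Apply Lemma 3 to each component. By (1), we get a bijection between the $m$-pairs contributing to $Q^N$ and the fixed points $E$ of $\widehat M(r,k,N)$.

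*The factors $L$.* By (11),

$$
\det S=\frac{\det\lambda}{\det\nu}=x^{|Y^1|}y^{|Y^2|}\prod_\alpha e_\alpha^{m_\alpha}(xy)^{\binom{m_\alpha}2}.
$$

With (13) and (4), this gives $L_{\nu,\lambda}=L_E$.

*The characters $T$.* By (10) and (11),

$$
\frac{F_\lambda}P=\frac{x^\ell F_1}{P_1}+\frac{y^\ell F_2}{P_2},\qquad
\frac{F_\nu}P=\frac{x^{\ell-1}F_1}{P_1}+\frac{y^{\ell-1}F_2}{P_2}.
$$

Eliminating $F_2$ gives $F_\lambda-yF_\nu=(1-y)x^\ell F_1$. Put $K=F_\nu-S$. Using $F_\lambda=F_\nu-PS$, and arguing symmetrically for $F_2$, we obtain

$$
x^\ell F_1=K+xS,\qquad y^\ell F_2=K+yS .
$$

Thus $F_1^*F_1=K^*K+S^*S+x^{-1}S^*K+xK^*S$, and $F_2^*F_2$ is the same expression with $y$ in place of $x$. The cases $m=-1,0,1$ of (10) now give

$$
\frac{F_1^*F_1}{P_1}+\frac{F_2^*F_2}{P_2}=\frac{(K+S)^*(K+S)}P-K^*S=\frac{F_\nu^*F_\nu}P-K^*S .
$$

Since $1/P_1+1/P_2=1/P$, formula (3) becomes $T_E=T_\nu+K^*S=T_{\nu,\lambda}$. By (5), the two coefficients agree term by term. ∎

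**Proof of the Theorem.** Let $m_0=0$ if $k=0$, and $m_0=r-k$ otherwise. By Proposition 2, every $m\ge0$ with $m\equiv-k\pmod r$ satisfies

$$
G_m=G_{m_0}=c_{m_0,d}\,Q^{m_0(r-m_0)/2r}Z=c_{k,d}\,Q^{k(r-k)/2r}Z .
$$

By Proposition 4, each coefficient of $\widehat Z_{k,d}$ equals the corresponding coefficient of such a $G_m$. ∎

## 6. The functional equations

For completeness we recall how the theorem gives the functional equations and their first consequences. This section follows [NY2] and is not new.

Let $T_{\vec k}$ and $L_{\vec k}$ be the values of (3) and (4) when all the Young diagrams are empty. Let $Z^{(1)}_{\vec k}$ and $Z^{(2)}_{\vec k}$ be obtained from $Z$ by replacing $(t_1,t_2,e_\alpha)$ with $(t_1,t_2/t_1,e_\alpha t_1^{k_\alpha})$ and $(t_1/t_2,t_2,e_\alpha t_2^{k_\alpha})$ respectively. The difference $T_E-T_{\vec k}$ is the sum of two copies of (2) with these substitutions. So the theorem reads

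$$
\sum_{k_1+\dots+k_r=k}Q^{\kappa}L_{\vec k}^d\,\langle T_{\vec k}\rangle\,
Z^{(1)}_{\vec k}(t_1^dQ)\,Z^{(2)}_{\vec k}(t_2^dQ)=c_{k,d}\,Q^{\frac{k(r-k)}{2r}}Z(Q). \tag{14}
$$

**Corollary.** *Let $r\ge2$. The equations (14) with $k=0$ and $d=0,1,2$ determine $Z$ from its constant term $1$. For distinct $e_\alpha$, every coefficient of $\varepsilon_1\varepsilon_2\log Z$ is regular at $\varepsilon_1=\varepsilon_2=0$.*

*Proof.* Write $\log Z=\sum_{n\ge1}f_nQ^n$, and define $f^{(i)}_{n,\vec k}$ in the same way from $Z^{(i)}_{\vec k}$. Divide (14) by its term with $\vec k=0$ and take logarithms. This gives

$$f_n-t_1^{dn}f^{(1)}_{n,0}-t_2^{dn}f^{(2)}_{n,0}=R_{n,d}.$$

Since $\kappa\ge1$ for $\vec k\ne0$, the right side is a polynomial in the $L_{\vec k}^d\langle T_{\vec k}\rangle$ and the quantities

$$
t_1^{dj}\big(f^{(1)}_{j,\vec k}-f^{(1)}_{j,0}\big)+t_2^{dj}\big(f^{(2)}_{j,\vec k}-f^{(2)}_{j,0}\big),\qquad j<n. \tag{15}
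$$

Combining $d=0,1,2$, we get

$$
(1-t_1^n)(1-t_2^n)f_n=R_{n,2}-(t_1^n+t_2^n)R_{n,1}+(t_1t_2)^nR_{n,0}. \tag{16}
$$

This recursion proves uniqueness.

Suppose that $\varepsilon_1\varepsilon_2f_j$ is regular for $j<n$. In the first summand of (15) the pole along $\varepsilon_1=0$ cancels, leaving a regular function divided by $\varepsilon_2-\varepsilon_1$. Transposing diagrams shows that $Z$ is symmetric in $t_1,t_2$, so the second summand is the first with $\varepsilon_1$ and $\varepsilon_2$ exchanged. Their sum is therefore regular. The factor $\langle T_{\vec k}\rangle$ is also regular, because every weight of $T_{\vec k}$ involves a ratio $e_\beta/e_\alpha$ with $\alpha\ne\beta$. By (16), $\varepsilon_1\varepsilon_2f_n$ is regular. ∎
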